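# Supersymmetric backgrounds with more than four supercharges in five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the Lorentzian backgrounds of five-dimensional (5D) $\mathcal N=1$ conformal supergravity that preserve more than four of the sixteen supercharges. Neither a compensator nor an equation of motion is assumed. A background that is not superconformally flat has at most eight supercharges. Those with eight are quotients of six-dimensional Lorentzian Lie groups. Those with six are the Schrödinger spacetime and a one-parameter family of timelike line bundles over complex space forms. At a generic point the number of supercharges is 0, 1, 2, 3, 4, 6, 8 or 16, and each value occurs. Every non-flat background in the classification supports an invariant vector compensator.

## 1 Introduction

Rigid supersymmetric theories on a curved spacetime can be obtained by freezing the fields of an off-shell supergravity [2]. Kuzenko, Novak and Tartaglino-Mazzucchelli [1] developed this programme for 5D conformal supergravity [3, 4]. They derived the conformal Killing spinor equation. They also found the constraints on those backgrounds which have a compensator and preserve all eight of its Killing spinors. This leaves open the backgrounds with no compensator, those with between nine and fifteen supercharges, and those with five, six or seven.

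Later work has mostly concerned the two ends of the range. In Riemannian signature, the conditions for one supercharge were obtained in [6, 7, 8]. In Lorentzian signature, maximal supersymmetry was studied further by Spencer cohomology [9] and by spinorial geometry [10]. On shell, gauged supergravity has no solutions with exactly six local Killing spinors [11], although six can survive in a quotient of AdS$_5$ [12]. Off shell, examples with this fraction of supersymmetry are known on the Euclidean squashed five-sphere [13] and on $\mathbb R\times\mathbb{CP}^2$ [14]. The submaximal problem for twistor spinors was studied in three and four dimensions in [15].

Here we determine all backgrounds with more than four supercharges. A bosonic background of the standard Weyl multiplet consists of a Lorentzian metric $g$, an SU(2) connection $A$ with curvature $F$, a two-form $w$ and a scalar $D$, all smooth. Backgrounds related by diffeomorphisms, Weyl transformations and gauge transformations are *equivalent*. A background is *flat* if $w$, $F$, $D$ and the Weyl tensor vanish. A point is *generic* if $w\neq0$ there or if $w$ vanishes on a neighbourhood of it. Generic points form a dense open set. Our conventions are given in section 2.

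**Theorem.** *Let $N$ be the real dimension of the space of germs of supersymmetries at a point $x_0$.*

*(i) Either the background is flat near $x_0$ and $N=16$, or $N\le8$.*

*(ii) Let $x_0$ be generic and the background not flat near $x_0$. Then $N>4$ if and only if the background is locally equivalent to one of the following.*

*(a) $N=8$. Let $\mathfrak g$ be a six-dimensional Lie algebra with an invariant Lorentzian scalar product, and let $\xi\in\mathfrak g$ be a unit spacelike vector. Define two-forms $p,n$ on $\xi^\perp$ by writing the structure three-form of $\mathfrak g$ as $8*n+4p\wedge\xi^\flat$, and require $p\ne n$. The spacetime is the local quotient $G/\exp(\mathbb R\xi)$, with*
$$w=p-n,\qquad A=0,\qquad D=w_{ab}n^{ab}.\tag{1.1}$$

*(b) $N=6$. Let $s\neq-1$ be real. Let $g_B$ be a Kähler metric in four real dimensions, of constant holomorphic sectional curvature $4(1-s^2)$ and with Kähler form $\Omega=dB$. With orientation $-dt\wedge\Omega\wedge\Omega$,*
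$$g=-(dt+2sB)^2+g_B,\quad w=\tfrac14\Omega,\quad A=-(1+s)B\,\mathbf i,\quad D=-\tfrac s4.\tag{1.2}$$

*(c) $N=6$. The Schrödinger spacetime,*
$$g=\frac{2\,du\,dv+dx^2+dy^2+dz^2}{z^2}-\frac{du^2}{z^4},\quad w=\frac{dz\wedge du}{4z^3},\quad A=\frac{du}{2z^2}\,\mathbf i,\quad D=0.\tag{1.3}$$

*(iii) The values taken by $N$ at generic points are exactly $0,1,2,3,4,6,8,16$.*

The tensor equations behind family (a) appear in section 5.3 of [1], where a compensator with eight Killing spinors is assumed. The Lie group description extends that of Chamseddine, Figueroa-O'Farrill and Sabra [16] for on-shell vacua, in which the three-form must be anti-self-dual. The duality condition was relaxed in six dimensions in [17]. The member $s=0$ of (b) is the spacetime used by Kim and Lee [14], and the range $0<|s|<1$ is a Lorentzian analogue of the spheres of [13]. The metric (1.3) is that of [18]. To our knowledge, the bound (i), the completeness of the list, the remaining six-supercharge backgrounds and the spectrum (iii) are new.

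The main step is to write the integrability condition as a polynomial identity in an auxiliary spinor and to restrict it to the quadric defined by $w$. For $N>4$ this forces the $S$-supersymmetry parameter into a very special form.

Section 2 fixes the equations, and section 3 carries out this reduction. Sections 4 and 5 treat eight and six supercharges. Section 6 realises the values $N\le4$, and section 7 applies the results to supergravity with a vector compensator. Section 8 contains concluding comments. The Clifford algebra identities are collected in an appendix.

## 2 The Weyl multiplet in components

### 2.1 Spinors

We regard a symplectic Majorana spinor as an element of the right quaternionic vector space $\mathbb S=\mathbb H^2$. The $R$-symmetry group acts by right multiplication with unit quaternions. The space $\mathbb S$ has an invariant quaternionic Hermitian form $\bar\epsilon\epsilon'$ of signature $(1,1)$. The overall sign of this form is a convention and does not enter the supersymmetry equations.

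The metric is mostly plus. Vectors act on the left, with
$$XY+YX=-2g(X,Y),\qquad \Gamma_1\Gamma_2\Gamma_3\Gamma_4=\Gamma_0,\qquad *(e^3\wedge e^4)=e^0\wedge e^1\wedge e^2 .$$
A two-form $p$ is identified with $\frac12p_{ab}\Gamma^{ab}$. Every $\mathbb H$-linear endomorphism $m$ of $\mathbb S$ is the sum of a scalar $m_{\rm s}$, a vector $m_{\rm v}$ and a bivector. Scalars and vectors are self-adjoint, and bivectors are skew-adjoint. Throughout,
$$Z:=X\wedge Y=\tfrac12[X,Y],$$
where brackets denote Clifford commutators. The Riemann curvature is the bivector $R_{XY}$ with $R(X,Y)U=[R_{XY},U]$. A spinor defines a scalar $f$ and a vector $V$ by
$$\epsilon\bar\epsilon=\tfrac12(f+V).\tag{2.1}$$

We write $\Sigma\cong\mathbb C^4$ for $\mathbb S$ with the complex structure given by right multiplication with $\mathbf i$. Then $\mathbb S\otimes_{\mathbb R}\mathbb C=\Sigma\otimes\mathbb C^2$, which gives the usual doublet $\epsilon^i\in\Sigma$. The invariant symplectic form on $\Sigma$ obeys $(\lambda,X\lambda')=(X\lambda,\lambda')$.

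### 2.2 Supersymmetries

Let $\mathbf D_X\epsilon=\nabla_X\epsilon+\epsilon A(X)$, with $A$ valued in $\operatorname{Im}\mathbb H$. A *supersymmetry* is a pair of commuting spinors $(\epsilon,\eta)$ for which the gravitino and dilatino variations vanish:
$$\mathbf D_X\epsilon=X\eta-wX\epsilon,\tag{2.2}$$
$$\Big(D-w^2+\tfrac38(\nabla_aw)\Gamma^a+\tfrac18\Gamma^a\nabla_aw\Big)\epsilon+w\eta-\tfrac1{16}\Gamma^{ab}\epsilon F_{ab}=0.\tag{2.3}$$
These are the transformation rules of [3], also displayed in eqs. (1) and (2) of [8]. We have set $\Gamma_a=i\gamma_a$ and $w=\gamma^{ab}T_{ab}$, and absorbed a multiple of $T_{ab}T^{ab}$ into $D$. Equation (2.2) is the conformal Killing spinor equation of [1]. The superspace and component formulations are related in [5].

The equations are covariant under $g\to e^{2\varphi}g$, with
$$\epsilon\to e^{\varphi/2}\epsilon,\qquad \eta\to e^{-\varphi/2}\big(\eta-\tfrac12(\nabla\varphi)\epsilon\big),\qquad w\to e^{-\varphi}w,\qquad D\to e^{-2\varphi}D,\tag{2.4}$$
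where $w$ is regarded as an endomorphism.

We use one further published fact, the off-shell closure of the superconformal algebra on the Weyl multiplet [3, 4]; see also section 3 of [1].

**Closure.** *If $(\epsilon,\eta)$ is a supersymmetry, then $V$ is a conformal Killing vector. Its flow preserves $(g,A,w,D)$ up to Weyl and gauge transformations.*

A flat background is locally equivalent to Minkowski space, and has the sixteen supersymmetries $\epsilon=\epsilon_0+x^a\Gamma_a\eta_0$.

## 3 Supersymmetric backgrounds: General formalism

### 3.1 The integrability condition

Differentiating (2.2) gives
$$R_{XY}\epsilon+\epsilon F(X,Y)=Y\mathbf D_X\eta-X\mathbf D_Y\eta+2wZ\eta+\mathcal K_{XY}\epsilon,\tag{3.1}$$
where $\mathcal K_{XY}=(\nabla_Yw)X-(\nabla_Xw)Y+w(YwX-XwY)$. By (A.3), this determines $\mathbf D\eta$ linearly in terms of $\epsilon$ and $\eta$. On a connected set, a supersymmetry is therefore fixed by the values of $\epsilon$ and $\eta$ at any one point.

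From now on we work on a connected neighbourhood of $x_0$ on which all $N$ germs are defined. Let $E_x\subset\mathbb S$ be the real subspace formed by their values $\epsilon(x)$.

The complex vectors that annihilate a non-zero $\lambda\in\Sigma$ form a totally null two-plane. This plane determines the line $\mathbb C\lambda$, and it has a basis $X,Y$ with $Z=\lambda(\lambda,\cdot\,)$. For this basis, $(\lambda,w\lambda)=\operatorname{tr}_\Sigma(wZ)=-4w(X,Y)$. Insert $X,Y$ into (3.1) and pair the result with $\lambda$. The derivatives of $\eta$ drop out, and we obtain
$$2(\lambda,w\lambda)(\lambda,\eta^i)=(\pi(\lambda),\epsilon^i)+F(\lambda)^i{}_j\,(\lambda,\epsilon^j).\tag{3.2}$$
Here $F(\lambda)=F(X,Y)$ is a traceless matrix quadratic in $\lambda$. The spinor $\pi(\lambda)$ is cubic in $\lambda$ and is defined by $(\pi(\lambda),\cdot\,)=(\lambda,(R_{XY}-\mathcal K_{XY})\,\cdot\,)$.

Suppose that $w(x)\ne0$ and $\epsilon(x)=0$. Then the product of polynomials on the left of (3.2) vanishes, so $\eta(x)=0$. Hence
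$$w(x)\neq0\quad\Longrightarrow\quad N=\dim E_x\le8.\tag{3.3}$$

### 3.2 An algebraic lemma

**Lemma.** *Let $E\subset\mathbb S$ be a real subspace. Assume that $\dim E\ge5$, or that for some $\eta\ne0$ the space $E$ contains $X\eta$ for every vector $X$. Then $E$ spans $\mathbb S$ over $\mathbb H$, and there is a complex two-plane $\Pi\subset\Sigma$ with the following property. If $\lambda\notin\Pi$, the matrix $F$ is traceless, and*
$$(\pi,\epsilon^i)+F^i{}_j(\lambda,\epsilon^j)=0\qquad\text{for all }\epsilon\in E,$$
*then $F=0$ and $\pi=0$.*

*Proof.* A proper quaternionic subspace has real dimension at most four, while the spinors $X\eta$ span three complex dimensions. This proves the first claim. It also shows that $F=0$ implies $\pi=0$.

Let $E^\circ\subset\Sigma\otimes\mathbb C^2$ be the annihilator of $E$. The hypothesis says that
$$\pi\otimes u+\lambda\otimes Fu\in E^\circ\qquad\text{for all }u\in\mathbb C^2 .$$
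Let $F\ne0$ and $\lambda\ne0$. Then $F$ either has eigenvalues $\pm\nu\neq0$ or is nilpotent. Accordingly, $E^\circ$ contains
$$(\pi\pm\nu\lambda)\otimes u_\pm,\qquad\text{or}\qquad \pi\otimes u\ \text{ and }\ \pi\otimes u'+\lambda\otimes u,\tag{3.4}$$
where $Fu_\pm=\pm\nu u_\pm$ in the first case and $Fu'=u\neq0$ in the second. In both cases $E^\circ$ contains a non-zero decomposable tensor. If it contains no such tensor, any $\Pi$ will do. Otherwise we construct $\Pi$ so that

$(*)$ the image of $E^\circ$ in $(\Sigma/\Pi)\otimes\mathbb C^2$ contains no non-zero decomposable tensor.

Applied to (3.4), property $(*)$ gives $\pi,\lambda\in\Pi$, which proves the lemma.

Suppose $\dim E\ge5$, so that $\dim_{\mathbb C}E^\circ\le3$. Take $0\ne v\otimes u\in E^\circ$ and let $\Pi$ be the quaternionic line through $v$. The real structure of $\Sigma\otimes\mathbb C^2$ is a product of two quaternionic structures, so it preserves no decomposable line. Thus $v\otimes u$ and its conjugate are independent elements of $E^\circ\cap(\Pi\otimes\mathbb C^2)$. The image of $E^\circ$ then has dimension at most one and is invariant under conjugation. This gives $(*)$.

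Suppose instead that $X\eta\in E$ for all $X$. Put $\eta(u)=u_i\eta^i$ and $\Pi=\operatorname{span}(\eta^1,\eta^2)$. If $\sum v_k\otimes u_k\in E^\circ$, then $\sum v_k\wedge\eta(u_k)\in\Lambda^2\Sigma$ has no vector component. It is therefore a multiple of the invariant element, which has rank four. For an element congruent to $v\otimes u$ modulo $\Pi\otimes\mathbb C^2$, with $u\neq0$, this sum equals $(v+v')\wedge\eta(u)$ for some $v'\in\Pi$. It has rank at most two, so it vanishes and $v\in\Pi$. ∎

### 3.3 The case $w=0$

Let $w$ vanish identically and let $N\ge5$. Consider a point $x$ near which $\dim E$ is constant. Such points are dense; the restriction to regular points is borrowed from [19].

If $\dim E_x\le4$, some supersymmetry has $\epsilon(x)=0$ and $\eta(x)\neq0$. Since $\epsilon$ is a section of the subbundle $E$ that vanishes at $x$, we have $X\eta=\mathbf D_X\epsilon\in E_x$ for all $X$. The lemma therefore applies whatever the value of $\dim E_x$.

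With (3.2) it gives $F(\lambda)=0$ and $\pi(\lambda)=0$ for $\lambda\notin\Pi$, and hence for all $\lambda$. The quartic $(\pi(\lambda),\lambda)$ is the Weyl spinor, so $F$ and the Weyl tensor vanish at $x$. Equation (2.3) then gives $D=0$. By continuity the background is flat. Together with (3.3), this proves part (i) of the theorem.

### 3.4 The case $w\neq0$

Let $w$ be nowhere zero and $N\ge5$. By (3.3), $E$ is a subbundle of rank $N$.

Fix a point. The kernel of $w$ is quaternionic, so the quadratic form $(\lambda,w\lambda)$ has rank two or four and is square-free. On its zero set the left side of (3.2) vanishes. By the lemma, $F(\lambda)$ and $\pi(\lambda)$ vanish on this set away from $\Pi$. Every component of the set has dimension three, so they vanish on all of it.

Both polynomials are thus divisible by $(\lambda,w\lambda)$. The quotient of $F(\lambda)$ is constant and that of $\pi(\lambda)$ is linear. Dividing (3.2) by $2(\lambda,w\lambda)$ gives the key relations
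$$\eta=a\epsilon+\epsilon r,\qquad F=-8\,w\,r .\tag{3.5}$$
Reality of $F$ and $w$ gives $r\in\operatorname{Im}\mathbb H$. Since $E$ spans $\mathbb S$ over $\mathbb H$, reality of $\epsilon$ and $\eta$ then shows that $a$ is $\mathbb H$-linear. For the same reason $a$ is unique and smooth. Under (2.4),
$$a\to e^{-\varphi}(a-\tfrac12\nabla\varphi),\qquad r\to e^{-\varphi}r.\tag{3.6}$$

The supersymmetries are now exactly the solutions of
$$\mathcal D_X\epsilon:=\mathbf D_X\epsilon-\beta_X\epsilon-X\epsilon r=0,\qquad \beta_X:=Xa-wX,\tag{3.7}$$
$$\Big(D+wa-w^2+\tfrac38(\nabla_aw)\Gamma^a+\tfrac18\Gamma^a\nabla_aw\Big)\epsilon+2w\epsilon r=0.\tag{3.8}$$

In the curvature of $\mathcal D$, the coefficient of $\epsilon r$ is $[\beta_X,Y]-[\beta_Y,X]-8w(X,Y)$. We put $m:=a-3w$ and simplify this coefficient with (A.2). The curvature becomes
$$\mathcal R_{XY}\epsilon=\alpha_{XY}\epsilon+\big(8Zw+X\{m,Y\}-Y\{m,X\}\big)\epsilon r-Y\epsilon\,\mathbf D_Xr+X\epsilon\,\mathbf D_Yr,\tag{3.9}$$
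$$\alpha_{XY}=R_{XY}-(\nabla_X\beta)_Y+(\nabla_Y\beta)_X+[\beta_X,\beta_Y]-2|r|^2Z.\tag{3.10}$$
It must annihilate $E$.

Finally, $r$ vanishes either everywhere or nowhere. This follows from the homogeneity argument of [20]. For $X\ne0$, the real quadratic form $\bar\epsilon X\epsilon=-g(V,X)$ is definite, semi-definite of rank four, or of signature $(4,4)$. It cannot vanish on $E$, so the vectors $V$ span every tangent space. By closure their flows preserve the set $\{F=0\}$, which is therefore open as well as closed. We treat the two alternatives in turn.

## 4 Supersymmetric backgrounds: Eight supercharges

Let $r=0$. Then $F=0$ and we may set $A=0$. Equations (3.7) and (3.8) are $\mathbb H$-linear, so $N=8$ and $\mathcal D$ is flat.

### 4.1 Necessary conditions

Write $a=c+U+b$ as the sum of a scalar, a vector and a bivector. The scalar part of $\alpha_{XY}=0$ says that $dU^\flat=0$. By (3.6) we can locally choose a Weyl frame with $U=0$. Define
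$$p=\tfrac12(b+w),\qquad n=\tfrac12(b-w),\qquad \Theta_X=\{X,n\},\qquad \tau(X,Y)=[\Theta_X,Y].$$
Then $\beta_X=cX+[X,p]+\Theta_X$, and $g(\tau(X,Y),\cdot\,)=-4(*n)(X,Y,\cdot\,)$. Differentiating (2.1) gives
$$\nabla_XV=2fc\,X-[2fp+\Theta_V,X].\tag{4.1}$$

The fields $c,p,n$ are determined by the background and are Weyl covariant. By closure, the flow of $V$ preserves them up to the accompanying Weyl transformation. In particular it preserves $c^2g$, so $V(c)+2fc^2=0$ wherever $c\ne0$. As $\epsilon$ ranges over $\mathbb S$, the pairs $(f,V)$ span $\mathbb R\oplus T_xM$. Hence $c=0$.

Thus $V$ is a Killing vector, and it preserves $p$ and $n$. For $t=p$ or $t=n$, this reads $\nabla_Vt=-[2fp+\Theta_V,t]$. Separating the terms in $f$ and $V$ gives
$$[p,n]=0,\qquad \check\nabla p=\check\nabla n=0,\qquad \check\nabla_X:=\nabla_X+\Theta_X.\tag{4.2}$$

The metric connection $\check\nabla$ has torsion $2\tau$. We have $\mathcal D_X=\check\nabla_X-\gamma_X$, where $\gamma_X=2\Theta_X+[X,p]$ is $\check\nabla$-parallel. Therefore
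$$\mathcal R_{XY}=\check R_{XY}-2\gamma_{\tau(X,Y)}+[\gamma_X,\gamma_Y].$$
The vector part of this expression vanishes, because $[p,n]=0$ makes $[\,\cdot\,,p]$ a derivation of $\tau$. By (A.4) and (A.5), the rest is
$$\mathcal R_{XY}=\check R_{XY}+8p(X,Y)\,p+2\{Z,Q\},\qquad Q:=(p^2-4n^2)_{\rm v}.\tag{4.3}$$

Since $w=p-n$ is $\check\nabla$-parallel, it commutes with $\check R_{XY}$. It also commutes with $p$. Flatness then implies that $w$ commutes with every $\{Z,Q\}$.

If $Q\ne0$, these bivectors span the stabiliser of $Q$, which is $\mathfrak{so}(4)$, $\mathfrak{so}(3,1)$ or $\mathfrak{so}(3)\ltimes\mathbb R^3$. Each of these has zero centraliser in $\mathfrak{so}(4,1)$, which contradicts $w\ne0$. So $Q=0$, and
$$p\wedge p=4\,n\wedge n,\qquad \check R_{XY}=-8p(X,Y)\,p.\tag{4.4}$$
Up to a common factor, $p$ and $2n$ are the two-forms called $x$ and $n$ in [1]. We have thus obtained the constraints of section 5.3 of [1] without assuming a compensator.

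### 4.2 Solution of the constraints

On $\mathfrak g=T_{x_0}M\oplus\mathbb R\xi$, with $\xi$ a unit spacelike normal, define
$$[X,Y]_{\mathfrak g}=-2\tau(X,Y)+4p(X,Y)\,\xi,\qquad [\xi,X]_{\mathfrak g}=4\,\iota_Xp.\tag{4.5}$$
The associated three-form is $8*n+4p\wedge\xi^\flat$.

The Jacobi identities that involve $\xi$ say that $[p,n]=0$. The others say that $64\,\iota_a(*n)\wedge\iota^a(*n)+16\,p\wedge p=0$. By (A.6) this is the first equation in (4.4). Pairs $(p,n)$ that obey the two algebraic constraints are therefore the same as pairs $(\mathfrak g,\xi)$.

By (4.2) and (4.4), the torsion and curvature of $\check\nabla$ are parallel. They coincide with those of the canonical connection on $G/\exp(\mathbb R\xi)$. A connection with parallel torsion and curvature is locally determined by their values at one point [22]. The background is thus locally this quotient, with $p$ and $n$ invariant.

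Conversely, start from any pair $(\mathfrak g,\xi)$. The canonical connection of the quotient satisfies (4.2) and (4.4), so $\mathcal D$ is flat by (4.3). It remains to check (3.8). We have $\nabla_aw=-\{[\Gamma_a,w],n\}$, and $wn=nw$ is self-adjoint. Using (A.1),
$$(\nabla_aw)\Gamma^a=-8(wn)_{\rm v},\qquad \Gamma^a\nabla_aw=8(wn)_{\rm v}.$$
Since $wa-w^2=2wn$, equation (3.8) reduces to $D=-2(wn)_{\rm s}=w_{ab}n^{ab}$. There are then eight supersymmetries, and by (3.3) there are no more when $w\neq0$. This establishes family (a).

The possible algebras are enumerated in [16]. They are $\mathbb R^{5,1}$, $\mathbb R^{2,1}\oplus\mathfrak{so}(3)$, $\mathfrak{so}(2,1)\oplus\mathbb R^3$, $\mathfrak{so}(2,1)\oplus\mathfrak{so}(3)$ and the double extensions of $\mathbb R^4$ by a rotation. In our case the two radii of $\mathfrak{so}(2,1)\oplus\mathfrak{so}(3)$ are independent, as are the two angles of the rotation.

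## 5 Supersymmetric backgrounds: Six supercharges

Let $r\neq0$. By Weyl and gauge transformations we set $r=\mu\mathbf i$, with $\mu$ a non-zero constant.

### 5.1 Algebraic conditions

The derivative $\mathbf D_Xr$ anticommutes with $\mathbf i$. Since $\dim E\ge5$, there is a non-zero $\epsilon\in E\cap E\mathbf i$. Comparing $\mathcal R_{XY}(\epsilon\mathbf i)=0$ with $(\mathcal R_{XY}\epsilon)\mathbf i=0$ gives $Y\epsilon\,\mathbf D_Xr=X\epsilon\,\mathbf D_Yr$. By (A.3), $\mathbf Dr=0$.

Thus $A$ is proportional to $\mathbf i$, and (3.7) and (3.8) are complex linear. It follows that $E$ is a complex subspace of dimension at least three. In particular, $E':=E\cap E\mathbf j$ is a non-zero quaternionic subspace.

Consider an operator $\epsilon\mapsto m_1\epsilon+m_2\epsilon\mathbf i$ with $m_1,m_2$ $\mathbb H$-linear. If it annihilates $E'$, then so do $m_1$ and $m_2$, as one sees by applying it to $\epsilon$ and $\epsilon\mathbf j$. From (3.8) we get $wE'=0$. Hence $E\ne\mathbb S$, and
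$$N=6.$$

The same observation applies to (3.9). Together with (A.3) it gives
$$(mX+Xm)\chi=0\qquad\text{for all }X\text{ and all }\chi\in E'.\tag{5.1}$$
Take a complex $X$ with $X\chi=0$. Then $Xm\chi=0$, so $m\chi\in\mathbb C\chi$. Thus $m$ acts on $E'$ as a scalar $\sigma$, which is real because $m$ is $\mathbb H$-linear. By (5.1), $m$ acts as $-\sigma$ on the spinors $X\chi$, and these span $\mathbb S$. Therefore $\sigma=0$ and $m=0$, that is,
$$a=3w,\qquad \beta_X=3Xw-wX.\tag{5.2}$$

As in [21, 11], we describe $E$ by a normal spinor $\psi$, unique up to a complex factor:
$$E=\{\epsilon:\ \bar\psi\epsilon\in\mathbb C\mathbf j\},\qquad E'=\ker\bar\psi .$$
Since $w$ is skew-adjoint and annihilates $E'$, we have $w=\psi q\bar\psi$ with $q$ imaginary. On $E$, the quaternion $\bar\psi\epsilon$ anticommutes with $\mathbf i$. The condition $\mathcal R_{XY}E=0$ is therefore equivalent to
$$\alpha_{XY}=8\mu Z\psi\,q\mathbf i\,\bar\psi.\tag{5.3}$$

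By (3.10) and (5.2), $\alpha_{XY}$ has no scalar part. Hence $\operatorname{Re}(\bar\psi Z\psi\,q\mathbf i)=0$ for all $Z$. The quaternions $\bar\psi Z\psi$ span $\operatorname{Im}\mathbb H$, so $q\in\mathbb R\mathbf i$. By rescaling $\psi$ and choosing the sign of the Hermitian form, we arrange that $q=\mathbf i$. We then write
$$w=\psi\mathbf i\bar\psi,\qquad P:=\psi\bar\psi=\tfrac12(e+K),\qquad \kappa:=\mu-e,\tag{5.4}$$
where $e=\bar\psi\psi$ and $K$ is a non-zero vector with $g(K,K)=-e^2$.

### 5.2 Differential conditions

The connection $\mathcal D$ preserves $E$ if and only if
$$\nabla_X\psi+\beta_X^\dagger\psi-\mu X\psi\mathbf i\in\psi\mathbb C.$$
Here $\beta_X^\dagger\psi=(Xw-3wX)\psi=eX\psi\mathbf i-3\psi\mathbf i(\bar\psi X\psi)$. The condition therefore reads
$$\nabla_X\psi=\kappa X\psi\mathbf i+\psi\,\theta(X)\tag{5.5}$$
for a complex one-form $\theta$. With $\vartheta=\operatorname{Re}\theta$, it gives
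$$\nabla_XP=\kappa[X,w]+2\vartheta(X)P,\qquad \nabla_Xw=\kappa\,K\wedge X+2\vartheta(X)w.$$

Put $L=g(K,Y)X-g(K,X)Y$. From (A.2) and (A.8),
$$(\nabla_X\beta)_Y-(\nabla_Y\beta)_X=4\kappa ZK+2\vartheta(X)\beta_Y-2\vartheta(Y)\beta_X,$$
$$[\beta_X,\beta_Y]=2e[K,Z]-3e\{K,Z\}+2L\wedge K+24w(X,Y)w.$$
Equation (5.3) is $\alpha_{XY}=-4\mu Z(e+K)$, and it becomes
$$R_{XY}-2\vartheta(X)\beta_Y+2\vartheta(Y)\beta_X=2(\kappa^2-e^2)Z+e\{K,Z\}-2L\wedge K-24w(X,Y)w.$$

The right side is a bivector, while $(\beta_X)_{\rm v}=-4\iota_Xw$. Hence $\vartheta(X)\iota_Yw=\vartheta(Y)\iota_Xw$. A non-zero two-form has rank at least two, so $\vartheta=0$. Thus $e$ and $\kappa$ are constant, and
$$\nabla_XK=-4\kappa\,\iota_Xw,\qquad \nabla_Xw=\kappa\,K\wedge X.\tag{5.6}$$

Using (A.4) with $p=w$, the curvature is
$$R_{XY}=2(\kappa^2-e^2)Z-2L\wedge K-8\,\iota_Xw\wedge\iota_Yw-16\,w(X,Y)w .$$
This expression has the symmetries of a Riemann tensor, so the equation is equivalent to
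$$g(R(X,Y)Y,X)=4(e^2-\kappa^2)|X\wedge Y|^2+4|L|^2+48\,w(X,Y)^2.\tag{5.7}$$

Next we evaluate (3.8). We have $wa-w^2=-2eP$. By (5.6) and (A.1) the derivative terms add up to $-\kappa K$. On $E$ we have $2w\epsilon r=2\mu P\epsilon$. The sum is $(D+2\kappa P-\kappa K)\epsilon$, so (3.8) is equivalent to
$$D=-\kappa e.\tag{5.8}$$

These conditions are also sufficient. Let $K$ and $w$ have the form (5.4) and obey (5.6)–(5.8), with constants $\kappa,e$ such that $\mu=\kappa+e\ne0$. The differential of $\psi\mapsto(P,w)$ has kernel $\psi\mathbf i\mathbb R$, so (5.6) implies (5.5). It also implies $dw=0$, and we can choose $A\propto\mathbf i$ with $F=-8\mu w\mathbf i$. Then $\mathcal D$ preserves $E$ and is flat on it, and (3.8) holds on $E$. This gives six supersymmetries. There are no more, by section 5.1.

The pair $(\kappa,e)$ determines the background locally. The group $\mathrm{Spin}(4,1)$ is transitive on non-zero spinors with a given $e$. Consider the bundle of orthonormal frames in which $K$ and $w$ have fixed components. On this bundle, (5.6) expresses the connection form, modulo the stabiliser algebra, as a constant linear function of the coframe. By (5.7) the curvature components are constant. The coframe and the remaining connection forms thus obey structure equations with constant coefficients that depend only on $(\kappa,e)$. Such a coframe is locally the Maurer–Cartan form of a Lie group, and hence is locally unique.

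A constant Weyl transformation rescales $(\kappa,e)$ by a positive factor. The gauge transformation by $\mathbf j$, followed by a change of sign of the Hermitian form, reverses both signs. It remains to exhibit one model for each ratio.

### 5.3 The case $e\neq0$

Normalise $e=\frac12$ and $\kappa=\frac s2$. The condition $\mu\ne0$ means $s\ne-1$. Take (1.2) with $K=\frac12\partial_t$. For the stated orientation, $\Omega^2=-2(1+\partial_t)$ in the Clifford algebra. Hence $w$ vanishes on the $-1$ eigenspace of $\partial_t$ and squares to $-\frac14$ on the $+1$ eigenspace. This gives (5.4).

We apply O'Neill's submersion formulas [23]. They give $\nabla_X\partial_t=-s\,\iota_X\Omega$ and $\nabla_X\Omega=s\,\partial_t\wedge X$, which is (5.6). For horizontal $X,Y$ they give
$$g(R(X,Y)Y,X)=(1-s^2)\big(|X\wedge Y|^2+3\Omega(X,Y)^2\big)+3s^2\,\Omega(X,Y)^2,$$
$$g(R(X,\partial_t)\partial_t,X)=s^2|X|^2 .$$
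The components with exactly one vertical index vanish, since $\Omega$ is parallel on the base. This is (5.7), and family (b) follows.

The base is $\mathbb{CP}^2$ for $|s|<1$, flat for $s=1$, and complex hyperbolic for $|s|>1$.

### 5.4 The case $e=0$

Normalise $\kappa=\mu=\frac12$. Take (1.3) with $K=\frac12\partial_v$. Then $w=\frac12(z\partial_z)\wedge K$, where $z\partial_z$ is a unit vector orthogonal to the null vector $K$. Write $\frac12K=\psi\bar\psi$. The vector $z\partial_z$ preserves $\psi\mathbb H=\ker K$ and squares to $-1$. After multiplying $\psi$ by a unit quaternion, we have $(z\partial_z)\psi=\psi\mathbf i$. This gives (5.4).

The metric is $z^{-2}$ times a pp-wave with profile $h(z)\,du^2$, where $h=-z^{-2}$. The conformal transformation law of the curvature gives
$$g(R(X,Y)Y,X)=-|X\wedge Y|^2+\frac{h'}{2z}\,\big|du(Y)X-du(X)Y\big|^2-\frac{h''}{2z^2}\,(dz\wedge du)(X,Y)^2,$$
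with norms taken in $g$. Since $K^\flat=du/2z^2$, this is (5.7).

The vector $K$ is Killing and $dK^\flat=-4w$, which is the first equation in (5.6). The Killing identity $\nabla^2_{X,Y}K=R(X,K)Y$ then gives $\nabla_Xw=-R_{XK}=\frac12K\wedge X$, which is the second. The reflection $x\to-x$ shows that the orientation is immaterial. This establishes (c) and completes the proof of part (ii).

## 6 Supersymmetric backgrounds: At most four supercharges

To prove part (iii), we must realise $N=0,\dots,4$. Minkowski space with $w=0$, $A=0$ and $D=1$ has $N=0$, by (2.3). For the other values consider
$$g=-du\,dv-H\,du^2+dx^Idx^I,\qquad A=\mathbf a\,du,\qquad w=\tfrac14d\Phi\wedge du,\qquad D=0,$$
$$\Phi=\Phi(x^2,x^3),\qquad \mathbf a=\tfrac12\nabla\Phi,\qquad H=\Phi^2+\delta\,(x^1)^3,\qquad\delta\in\{0,1\}.$$
Here $\mathbb R^3$ is identified with $\operatorname{Im}\mathbb H$ through $(e_1,e_2,e_3)=(\mathbf i,\mathbf j,\mathbf k)$. We write $\epsilon=(\epsilon_+,\epsilon_-)^{\rm T}$ and use the representation
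$$\partial_v=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \partial_u-H\partial_v=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \partial_I=\begin{pmatrix}e_I&0\\0&-e_I\end{pmatrix}.$$
Then $w=-\mathbf a\,\partial_v$, and the spin connection is $\frac12(\nabla H)\,\partial_v\,du$. Equation (2.2) becomes
$$\partial_v\epsilon_-=0,\qquad \partial_I\epsilon_-=-e_I\eta_-,\qquad \eta_+=\partial_u\epsilon_-+\epsilon_-\mathbf a,\qquad \partial_v\epsilon_+=\eta_-,\tag{6.1}$$
$$\partial_I\epsilon_+=e_I\partial_u\epsilon_-+[e_I\epsilon_-,\mathbf a],\tag{6.2}$$
$$\partial_u\epsilon_++\tfrac12(\nabla H)\epsilon_-+[\epsilon_+,\mathbf a]=H\eta_-.\tag{6.3}$$

For $\Phi=0$ and $\delta=1$, every constant $\epsilon_+$ gives a supersymmetry. Here $w=0$ and the metric is not conformally flat, so $N=4$ by section 3.3.

Now let $\mathbf a\ne0$, and let the matrix $\mathsf S=(\partial_J\mathbf a_K)$, $J,K=2,3$, be invertible. Differentiating (6.2) and (6.3) in $v$ gives $\partial_I\eta_-=0$ and $\partial_u\eta_-+[\eta_-,\mathbf a]=0$. Thus $\eta_-$ commutes with $\mathbf j$ and $\mathbf k$, and is a real constant.

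Write $\epsilon_-=y_0+y_1\mathbf i+y$ with $y\in\operatorname{span}(\mathbf j,\mathbf k)$. Compatibility of the equations (6.2) for $I=1$ and $I=J$ requires
$$y_0[\mathbf i,\partial_J\mathbf a]+\big(4\eta_-\mathbf a_J-2(\mathsf Sy)_J\big)\mathbf i=0 .$$
Hence $y_0=0$ and $\mathsf Sy=2\eta_-\mathbf a$. The dilatino equation (2.3) reads
$$0=-\mathbf a\eta_--\tfrac14(\operatorname{tr}\mathsf S)\epsilon_-+\tfrac14e_J\epsilon_-\partial_J\mathbf a=-\mathbf a\eta_--\tfrac12\mathsf Sy-\tfrac12y_0\operatorname{tr}\mathsf S .$$
Together these give $y=0$ and $\eta_-=0$, after which (2.3) holds identically.

The general solution of (6.1) and (6.2) is then
$$\epsilon_-=y_1\mathbf i,\qquad \epsilon_+=(\dot y_1x+y_1\Phi+c_1+d)\,\mathbf i+c_0 .$$
Here $x=x^Ie_I$. The real functions $y_1,c_0,c_1$ and the function $d\in\operatorname{span}(\mathbf j,\mathbf k)$ depend on $u$ only.

We multiply (6.3) on the right by $-\mathbf i$ and take its $\mathbf i$, $(\mathbf j,\mathbf k)$ and real parts:
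$$\ddot y_1x^1-\dot c_0+\tfrac32\delta y_1(x^1)^2=0,\qquad \dot d=c_1\nabla\Phi,\qquad \dot y_1(\Phi+x\cdot\nabla\Phi)+\dot c_1+d\cdot\nabla\Phi=0 .$$
It follows that $c_1=0$, that $c_0$ and $d$ are constant, that $y_1$ is affine in $u$, and that $\delta y_1=0$. Put $\rho^2=(x^2)^2+(x^3)^2$. In each case below the last equation forces $d=0$, and at points with $\rho\ne0$ we find:

| $\Phi$ | $\delta$ | free constants | $N$ |
|---|---|---|---|
| $1/\rho$ | 1 | $c_0$ | 1 |
| $\rho^2$ | 0 | $c_0,\ y_1$ | 2 |
| $1/\rho$ | 0 | $c_0,\ y_1(0),\ \dot y_1$ | 3 |

This completes the proof of the theorem.

## 7 Vector multiplet compensator

Consider a background vector multiplet with nowhere vanishing scalar, in the Weyl frame where this scalar equals one. Its gaugino variation [3] vanishes if and only if
$$\eta=(2p-w)\epsilon+\epsilon r.\tag{7.1}$$
Here the closed two-form $p$ is a fixed multiple of the field strength, and $r$ is a fixed multiple of the auxiliary triplet. With (7.1), equation (2.2) is the Killing spinor equation of the minimal supergravity multiplet, given in section 6.1 of [1]. We call the supersymmetries that obey (7.1) Killing spinors.

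Every background in part (ii) admits such a multiplet, invariant under all of its supercharges. In family (a), $p$ is closed because it is proportional to the curvature of the bundle $G\to G/\exp(\mathbb R\xi)$. In (b) and (c), $p=2w$ is closed by (5.6). For non-flat backgrounds with $N>4$, the existence of a vector compensator is thus a consequence of supersymmetry.

Conversely, suppose that a background of the minimal multiplet has more than four Killing spinors, and let $E$ be their span. At a generic point, section 3 gives $F=-8wr$; this holds trivially where $w$ vanishes identically. There are three cases on a dense open set.

- If $r$ vanishes locally, the equations are $\mathbb H$-linear and there are eight Killing spinors.
- If $r\ne0$ and $w$ vanishes locally, the arguments of section 5.1 still give $\mathbf Dr=0$ and $m=0$ in the frame where $|r|$ is constant. The curvature (3.9) is then $\mathbb H$-linear, so it vanishes and there are again eight Killing spinors.
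- If $r\neq0$ and $w\ne0$, the background is (b) or (c), with six Killing spinors.

Hence (b) and (c) are exactly the backgrounds of the minimal multiplet with more than four but fewer than eight local Killing spinors.

These backgrounds have $r\ne0$ and $p=2n\ne0$, where $n=p-w$. The dilaton Weyl multiplet requires $r=0$, and the supergravity equations of motion require $p=-2n$; see sections 6.2 and 9 of [1]. Neither theory therefore has backgrounds with exactly six local supercharges. For minimal gauged supergravity this recovers the result of [11].

## 8 Concluding comments

We have shown that, near a generic point, more than a quarter of the superconformal charges restricts a 5D Lorentzian background to a list with finitely many parameters. The threshold cannot be lowered. With $\Phi=0$, the pp-waves of section 6 keep four supercharges for an arbitrary profile $H(x^I)$.

The results are local. Global identifications can reduce the number of supercharges, as in [12]. On the nowhere dense boundary of the set $\{w\ne0\}$ we have proved only the bound $N\le8$.

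Since the backgrounds (b) and (c) carry an invariant vector compensator, the off-shell couplings of [3, 5] define Yang–Mills theories on them with six rigid supercharges. It would be interesting to study the theory on the Schrödinger spacetime, and to find the target spaces allowed for sigma models on both families.

## Appendix A. Clifford algebra identities

For vectors $X,Y,U$ and a bivector $p$, the following identities are checked on an orthonormal basis:
$$\Gamma^a\Gamma_a=-5,\qquad \Gamma^aU\Gamma_a=3U,\qquad \Gamma^ap\,\Gamma_a=-p,\qquad [p,X]=2\iota_Xp,\tag{A.1}$$
$$(Zp)_{\rm s}=-p(X,Y),\qquad XUY-YUX=-\{Z,U\},\qquad XpY-YpX=\{Z,p\}+4p(X,Y).\tag{A.2}$$

For a spinor-valued one-form $\zeta$,
$$Y\zeta_X=X\zeta_Y\ \text{ for all }X,Y\quad\Longrightarrow\quad\zeta=0.\tag{A.3}$$
Indeed, one contraction gives $3\zeta_a=\Gamma_a\Gamma^b\zeta_b$, and a second gives $\Gamma^b\zeta_b=0$.

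With $\Theta$ and $\tau$ as in section 4, any bivectors $p$ and $n$ satisfy
$$\big[[X,p],[Y,p]\big]=8p(X,Y)p+2\{Z,(p^2)_{\rm v}\},\tag{A.4}$$
$$[\Theta_X,\Theta_Y]-\Theta_{\tau(X,Y)}=-2\{Z,(n^2)_{\rm v}\},\tag{A.5}$$
$$\iota_a(*n)\wedge\iota^a(*n)=-n\wedge n.\tag{A.6}$$
Each identity is polynomial and Lorentz covariant. It suffices to take $p=p_1\Gamma_{12}+p_2\Gamma_{34}$, and likewise for $n$, since the conjugates of such bivectors contain an open set. Then $(p^2)_{\rm v}=2p_1p_2\Gamma_0$, and
$$\Theta_0=-2(n_2\Gamma_{12}+n_1\Gamma_{34}),\quad \Theta_1=-2n_2\Gamma_{02},\quad \Theta_2=2n_2\Gamma_{01},\quad \Theta_3=-2n_1\Gamma_{04},\quad \Theta_4=2n_1\Gamma_{03}.$$
By symmetry, only $Z=\Gamma_{01},\Gamma_{12},\Gamma_{13}$ need to be considered. Both sides of (A.4) then equal $0$, $8p_1^2\Gamma_{12}$ and $8p_1p_2\Gamma_{24}$, respectively. Both sides of (A.5) equal $0$, $8n_1n_2\Gamma_{34}$ and $-8n_1n_2\Gamma_{24}$. Identity (A.6) follows from $*n=e^0\wedge(n_2e^{12}+n_1e^{34})$.

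Finally, let $w=\psi\mathbf i\bar\psi$ and $P=\psi\bar\psi=\frac12(e+K)$. The number $\bar\psi X\psi=-g(K,X)$ is real, and $\bar\psi Z\psi$ is imaginary with $\mathbf i$-component $2w(X,Y)$. Therefore
$$w^2=-eP,\qquad wXw=g(K,X)P,\qquad wZw=PZP-4w(X,Y)w.\tag{A.7}$$
The vector $L=\frac12[K,Z]$ anticommutes with $K$, and $4PZP=2e^2Z+e\{K,Z\}+2LK$. For $\beta_X=3Xw-wX$ we obtain
$$\begin{aligned}[\beta_X,\beta_Y]&=9LP-PL+3e(XPY-YPX)-6wZw\\&=2e[K,Z]-3e\{K,Z\}+2L\wedge K+24w(X,Y)w.\end{aligned}\tag{A.8}$$
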